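\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Alc}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
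\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Pre-quantization and Verlinde Formulas for Non-simply Connected Groups with Arbitrary Boundary Holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group and $Z$ a subgroup of its centre. The components of the moduli space of flat $G/Z$-bundles over a surface of genus $h$, with $r$ prescribed boundary holonomies, are symplectic quotients of quasi-Hamiltonian $G$-spaces. For all $G$, $Z$, $h$, $r$ and every level, we determine when these quasi-Hamiltonian spaces are pre-quantizable, and we compute the quantization for each pre-quantization. The result is the index form of the formula conjectured by Fuchs and Schweigert, with explicit phase factors. It was previously known for $r\le1$ and for $SO(3)$.
\end{abstract}

\chapter{Introduction}

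The aim of this paper is to pre-quantize and to quantize the quasi-Hamiltonian spaces that describe flat bundles with a non-simply connected structure group, over a surface with any number of boundary circles.

Quasi-Hamiltonian spaces were defined by Alekseev, Malkin and Meinrenken~\cite{AMM}. Shahbazi~\cite{Sh} defined a pre-quantization of such a space as a relative gerbe with connection for its moment map, and characterized its existence by an integrality condition. For a simple, simply connected group $G$, she verified this condition for $G^{2h}$, for the conjugacy classes labelled by level $k$ weights, and for their fusion products. She proposed quantization as the next problem. For a quotient $G/Z$ by a central subgroup, the level has to satisfy further conditions. Krepski~\cite{Kr1} found them for surfaces with at most one boundary circle. For several boundary circles they were found for $SO(3)$ by Krepski and Meinrenken~\cite{KM}, and for $PU(p)$, $p$ prime, by Krepski~\cite{Kr3}.

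Verlinde formulas for $SO(3)$ and $PU(p)$ on closed surfaces go back to Pantev~\cite{Pa} and Beauville~\cite{Be}. Fuchs and Schweigert~\cite{FS} conjectured a general formula in terms of the $S$-matrices of orbit Lie algebras. Alekseev, Meinrenken and Woodward~\cite{AMW1,AMW2} proved a fixed point formula for the index of a symplectic quotient, and applied it to one boundary circle at certain levels. The index form of the conjecture was then established for $SO(3)$ in~\cite{KM}, and by Meinrenken~\cite{Me2} for all simple groups and at most one boundary circle. The case of several circles is left open in~\cite{AMW2,Me2}, and we know of no later solution.

This paper settles that case, for both pre-quantization and quantization. The spaces in question have the form
\[
M=(\cC_1\times\dots\times\cC_r\times G^{2h})/\Gamma ,
\]
where the $\cC_j$ are conjugacy classes, labelled by weights $\mu_j$, and $\Gamma$ is a group of tuples $\gamma=(c_1,\dots,c_r;\sa_1,\sbb_1,\dots,\sa_h,\sbb_h)$ of central elements. The new obstruction to pre-quantization is a product $\prod_j\phi(c_j,c_j')$ of explicit signs (Theorem~\ref{thm:preq}). A pre-quantization determines a function $\psi$ with $\psi(\gamma\gamma')=\psi(\gamma)\psi(\gamma')\prod_{i<j}\phi(c_i,c'_j)$, and the index of the symplectic quotient is
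\[
\frac1{|\Gamma|}\sum_\gamma\psi(\gamma)\prod_{i=1}^h\phi(\sa_i,\sbb_i)
\sum_{\lambda\text{ fixed by }\gamma}S_{0\lambda}^{\,2-2h-r}\prod_{j=1}^r\overline{S^{c_j}_{\mu_j\lambda}}
\]
(Theorem~\ref{thm:main}). The level is arbitrary, and the conjugacy classes may be singular.

The paper is arranged as follows. Chapter 2 defines the sign $\phi$ and the matrices $S^c$. It uses the structure of almost commuting pairs, due to Schweigert~\cite{Sc} and Borel, Friedman and Morgan~\cite{BFM}; we prove the part that we need. Chapter 3 describes pre-quantizations by lifts of loops to a central extension of a loop group, and proves the pre-quantization criterion. For the handles we follow Meinrenken's idea of using Kostant's torus in apposition~\cite{Me2}. The main new step is Proposition~\ref{prop:class}, which treats the conjugacy classes. There a relation between three Dehn twists produces the phase of $S^c$, in analogy with the modular phases of~\cite{FSS}. Chapter 4 evaluates the fixed point formula and ends with examples.

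As in~\cite{AMW2,KM,Me2}, quantization means a $\mathrm{Spin}_c$ index. Fuchs and Schweigert state their conjecture for spaces of conformal blocks. Passing to that setting requires a vanishing theorem and a comparison of the two actions of $\Gamma$, and is not carried out here.

\chapter{The Centre and Its Fixed Weights}

\section{Notation}
Let $G$ be compact, simple and simply connected, with maximal torus $T$, Weyl group $W$, affine Weyl group $W_{\rm aff}$ and fundamental alcove $\Alc$. We identify $\ft$ and $\ft^*$ by the basic inner product $\langle\,,\rangle$. The coroot lattice $Q^\vee$ is the kernel of $\exp:\ft\to T$, and the coweight lattice $P^\vee$ is the pre-image of the centre $Z(G)$. The root and weight lattices satisfy $Q\supset Q^\vee$ and $P\supset P^\vee$. We write $e^\xi=\exp\xi$, $\ee(x)=e^{2\pi ix}$ and $(e^\xi)^\mu=\ee(\langle\mu,\xi\rangle)$.

Let $\rho$ be the half sum of the positive roots and $h^\vee$ the dual Coxeter number. Fix an integer $k\ge1$, and put
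\[
B=k\langle\,,\rangle,\quad \ell=k+h^\vee,\quad P_k=P\cap k\Alc,\quad
\zeta_\lambda=\frac{\lambda+\rho}{\ell},\quad t_\lambda=e^{\zeta_\lambda}\quad(\lambda\in P_k).
\]
Volumes of tori are taken with respect to $\ell\langle\,,\rangle$.

For $c\in Z(G)$, let $\nu_c$ be the vertex of $\Alc$ with $e^{\nu_c}=c$. There is a unique $w_c\in W$ such that $\pi_c(\xi)=w_c\xi+\nu_c$ preserves $\Alc$. This action of $Z(G)$ describes the translation of conjugacy classes, and it permutes the nodes of the extended Dynkin diagram. The centre acts on $P_k$ by $c\cdot\mu=w_c\mu+k\nu_c$, and $c\cdot\lambda=\lambda$ if and only if $\pi_c\zeta_\lambda=\zeta_\lambda$.

Let $N_c\subset N(T)$ be the component lying over $w_c$. Then
\begin{equation}\label{eq:basic}
e^{s\xi}xe^{-s\xi}=e^{s\nu_c}x\qquad\text{if }\pi_c\xi=\xi\text{ and }x\in N_c .
\end{equation}
Hence, for $\zeta\in\operatorname{int}\Alc$, the set $\{x\in G: e^\zeta xe^{-\zeta}=cx\}$ equals $N_c$ if $\pi_c\zeta=\zeta$, and is empty otherwise.

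We recall two facts from~\cite{Ko} and~\cite[Section 2]{Me2}. A Coxeter element $w_*$ satisfies $(1-w_*)P^\vee=Q^\vee$, and dually $(1-w_*)P=Q$. Moreover, there are a point $\xi_*\in\operatorname{int}\Alc$ fixed by all $\pi_c$ and a maximal torus $U$, the torus \emph{in apposition}, on which $\Ad(e^{\xi_*})$ acts as a Coxeter element.

\section{A Sign on the Centre}
Let $Z_k$ be the set of central elements that fix some weight in $P_k$. For a subgroup $H\subset Z(G)$ and an $H$-orbit $O$ of nodes, let $m_O$ be the sum of the comarks over $O$. The levels at which $H$ has a fixed weight are the non-negative integer combinations of the $m_O$.

Inspection of the diagrams shows that the smallest $m_O$ is the exponent of $H$ and divides the others, with one exception. In types $B_l$ and $C_{2m}$, the non-trivial central element fixes exactly one node of comark $1$, and all other $m_O$ are even. We call this node \emph{special}. Thus $Z_k=Z(G)$ in these two types, and $Z_k=\{c:c^k=1\}$ otherwise. In every case $Z_k$ is a group and has a common fixed weight. We choose one and call it $\mu_0$.

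For $c=e^\nu$ and $c'=e^{\nu'}$ with $\nu,\nu'\in P^\vee$, define
\[
\delta(c,c')=\ee\big(B(\nu,\nu')\big),\qquad
\phi(c,c')=\ee\big(B((1-w_*)^{-1}\nu,\nu')\big),
\]
the second only for $c,c'\in Z_k$. The expression for $\phi$ also occurs in~\cite{Me2}.

\begin{lem}\label{lem:phi}
We have $\delta=1$ on $Z_k\times Z(G)$. The function $\phi$ is a well-defined symmetric bicharacter of $Z_k$ with values $\pm1$, and $\phi(c,c)=(-1)^{B(\nu,\nu)}$.
\end{lem}
\begin{proof}
For $c\in Z_k$ we have $k\nu_c=(1-w_c)\mu_0\in Q$, so $k\nu\in Q$. This gives the first claim. Together with the lattice identities for $1-w_*$, it shows that $\phi$ is well defined. The identity
\begin{equation}\label{eq:cox}
(1-w_*)^{-1}+(1-w_*^{-1})^{-1}=1
\end{equation}
gives the value of $\phi(c,c)$, and $\phi(c,c')\phi(c',c)=\delta(c,c')=1$. Since $Z_k$ is cyclic or has exponent two, all values are $\pm1$.
\end{proof}

From the lengths of the $\nu_c$, the sign $\phi$ is non-trivial in exactly the following cases.
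\begin{center}
\begin{tabular}{l|l}
$SU(n)$ & $n$ and $k$ are even and contain the same power of $2$\\
$B_l$ & $k$ odd\\
$C_l$ & $kl\equiv2\pmod4$\\
$D_l$, $l$ odd & $k\equiv4\pmod8$\\
$D_l$, $l$ even;\ \ $E_7$ & $k\equiv2\pmod4$
\end{tabular}
\end{center}
For $D_l$ with $l$ and $k$ even, let $v$ and $s$ be the vector element and a spinor element of the centre. Then $\phi(v,v)=1$, $\phi(s,s)=(-1)^{kl/4}$ and $\phi(v,s)=(-1)^{k/2}$. For the last value, take $w_*$ with $w_*e_l=-e_l$, and $\nu=e_l$.

\section{Almost Commuting Pairs}
Fix $c\in Z_k$. A \emph{$c$-pair} is a pair $(a,b)$ with $[a,b]=aba^{-1}b^{-1}=c$. Let $\fs\subset\ft$ be the fixed space of $w_c$, and let $\xi\mapsto\xi_\fs$ be the orthogonal projection onto it. Let $o=o_c$ be the average of the vertices $\nu_{c^j}$. Then $\pi_co=o$ and $\nu_{c^j}=(1-w_c^j)o$, so $o\perp\fs$. The fixed space of $\pi_c$ is $o+\fs$.

Let $L=L_c$ be the derived group of the centralizer of $\fs$. It is simply connected, its Weyl group contains $w_c$, and $T_L=\exp\fs^\perp$ is a maximal torus. Choose $n\in L\cap N_c$, and put
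\[
W_c=\{w\in W:wo=o,\ ww_c=w_cw\},\qquad \Alc_c=\{y\in\fs:o+y\in\Alc\}.
\]
The \emph{alcoves of $\fs$} are the components of the set of $y\in\fs$ for which $e^{o+y}$ is regular.

\begin{lem}\label{lem:pairs}
\begin{enumerate}
\item[(a)] The $c$-pairs in $L$ form a single orbit $\mathcal O$ under conjugation by $L$. It contains $(e^o,n)$ and $(n^{-1},e^o)$, whose stabilizers lie in $T^{w_c}$.
\item[(b)] The group $Q^\vee_\fs\rtimes W_c$ acts on $o+\fs$ through elements of $W_{\rm aff}$, and is simply transitive on the alcoves of $\fs$.
\item[(c)] The $T$-conjugacy classes in $N_c$ are the sets $T_Lne^y$, for $y\in\fs/Q^\vee_\fs$. The element $ne^y$ is conjugate to $e^{o+y}$ under $L$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The roots of $L$ take the same values at $o$ as at $\xi_*$. So $o$ is interior to an alcove of $L$, and $c$ acts on this alcove by $\pi_c$. The only fixed point of $\pi_c$ in $\fs^\perp$ is $o$. Hence the first entry of any $c$-pair in $L$ is conjugate to $e^o$, whose centralizer in $L$ is $T_L$. If the first entry equals $e^o$, the second lies in $T_Ln$. This coset is one $T_L$-orbit, because $1-w_c$ is invertible on $\fs^\perp$.

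(b) For $v\in W_{\rm aff}$, the interior of $v\Alc$ meets $o+\fs$ if and only if $v$ commutes with $\pi_c$. So the centralizer $C$ of $\pi_c$ in $W_{\rm aff}$ is simply transitive on the alcoves of $\fs$. The stabilizer of $o$ in $C$ is $W_c$. If $v\in C$ has translation part $\beta\in Q^\vee$, then $vo=o+\beta_\fs$.

Conversely, let $\beta\in Q^\vee$. The element $e^{\beta_\fs-\beta}=e^{\beta_\fs}$ is central in $L$. By (a), $o+\beta_\fs-\beta=uo$ for some $u$ in the affine Weyl group of $L$. Then $u$, followed by translation by $\beta$, acts on $o+\fs$ as translation by $\beta_\fs$, and so lies in $C$.

(c) This follows from $(1-w_c)T=T_L$ and from (a).
\end{proof}

\begin{lem}\label{lem:char}
Suppose that $\mu,\mu'\in P_k$ are both fixed by $c_1,\dots,c_p$. If $\tau\in T$ is a product of elements of the groups $L_{c_j}$, then $\tau^\mu=\tau^{\mu'}$.
\end{lem}
\begin{proof}
The weight $\mu-\mu'$ is fixed by each $w_{c_j}$, so its centralizer contains each $L_{c_j}$. It extends to a character of this centralizer, and the $L_{c_j}$ are semisimple.
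\end{proof}

\section{The Matrices $S^c$}
We keep the notation of the last section. Let $\fz\subset\fg$ be the centralizer of the pair $(e^o,n)$. It has $\fs$ as a Cartan subalgebra. Let $R_c^+$ be the set of its roots that are positive on $\operatorname{int}\Alc_c$.

Since $L\cap N_c$ is one $T$-orbit, each $w\in W_c$ has a representative $g_w\in N(T)$ that commutes with $n$. This element normalizes $\fz$ and fixes $\nu_c$. Let $\sgn(w)$ be $-1$ raised to the number of roots in $R_c^+$ that $w$ makes negative. Let $\chi$ be the character of the centralizer of $\nu_c$ with weight $k\nu_c=(1-w_c)\mu_0$. It is trivial on $T^{w_c}$. Therefore
\[
\varepsilon(w)=\sgn(w)\,\chi(g_w)
\]
is a well-defined character of $W_c$.

\begin{defn}
Put $\kappa_c=\ee\big(\frac32B(o_c,o_c)\big)$. For weights $\mu,\lambda\in P_k$ fixed by $c$, define
\[
S^c_{\mu\lambda}=\frac{\kappa_c^{-1}\,i^{|R_c^+|}}{\vol(\fs/Q^\vee_\fs)}
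\sum_{w\in W_c}\varepsilon(w)\,
\ee\Big(-\frac{\langle w(\mu+\rho)_\fs,(\lambda+\rho)_\fs\rangle}{\ell}\Big).
\]
\end{defn}

For $c=1$ this is the Kac--Peterson matrix $S$. In particular $S_{0\lambda}=|J(t_\lambda)|/\vol(T)$, where $J$ is the Weyl denominator. In general it is a sum of the same type for $Q^\vee_\fs\rtimes W_c$, the Weyl group of the orbit Lie algebra of~\cite{FSS}. We use only the explicit formula.

The next lemma makes $\varepsilon$ and $|R_c^+|$ explicit. For a $c$-orbit $O$ of nodes that does not contain the node $0$, let $w_O$ be the longest element of the subgroup generated by the corresponding simple reflections. These elements act on $\fs$ as reflections and generate $W_c$~\cite{St}.

\begin{lem}
We have $\varepsilon(w_O)=(-1)^k$ if $O$ is the special node, and $\varepsilon(w_O)=-1$ otherwise. The number $|R_c^+|$ counts the reflections in $W_c$ that are not conjugate to the special one.
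\end{lem}
\begin{proof}
Let $K$ be the semisimple subgroup with simple roots $O$. It has type $A_1^p$ or $A_2$. The roots in $R_c^+$ that $w_O$ makes negative correspond to the $n$-fixed vectors in the sum of the positive root spaces of $K$.

The element $n^{|O|}$ acts on the simple root spaces of $K$ by a scalar $\epsilon$. The pairs $(e^o,n)$ and $(e^{-o},n^{-1})$ are conjugate under $L$, so $\epsilon=\pm1$. In type $A_2$, and in type $A_1^p$ with $\epsilon=1$, the $n$-fixed space is a line. Then $\sgn(w_O)=-1$, and we can take $g_{w_O}$ in $K$, where $\chi=1$.

There remains type $A_1^p$ with $\epsilon=-1$. Here the fixed space is zero and $\sgn(w_O)=1$. Take $i\in O$, a representative $\dot s$ of the reflection in the $SU(2)$ of $\alpha_i$, and put $\dot w=\prod_{j=0}^{p-1}n^j\dot sn^{-j}$. Then $n\dot wn^{-1}=\dot w\,e^{\alpha_i^\vee/2}$. So $g_{w_O}=\dot w\tau$, with $\tau\in T$ and $\tau\,w_c(\tau)^{-1}=e^{\alpha_i^\vee/2}$. For a $c$-fixed weight $\mu$ of any level $m$, it follows that
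\[
\tau^{m\nu_c}=\tau^{\mu-w_c\mu}=(-1)^{\langle\mu,\alpha_i^\vee\rangle}.
\]
If $O$ is not special, the order of $c$ divides $m_O$. Then $m_Oo$ and the sum of the fundamental weights of $O$ are fixed weights of level $m_O$. They give opposite signs, which is impossible. If $O$ is special, then $\langle\mu_0,\alpha_i^\vee\rangle\equiv k\pmod 2$, so $\chi(g_{w_O})=(-1)^k$.

Finally, the special node does have $\epsilon=-1$. Its root is $e_l$ in $B_l$ and $e_m-e_{m+1}$ in $C_{2m}$. The roots of $L$ are $\pm e_1$ and $\pm(e_j+e_{2m+1-j})$, respectively. In both cases the root space is the zero weight space of a three-dimensional representation of one $SU(2)$ factor of $L$, and $n$ acts on it by $-1$.

The last statement follows, since every reflection in $W_c$ is conjugate to some $w_O$.
\end{proof}

\chapter{Pre-quantization of the Moduli Spaces}

\section{Review of Quasi-Hamiltonian Spaces}
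Let $\theta^L,\theta^R$ be the Maurer--Cartan forms and $\eta=\frac1{12}B(\theta^L,[\theta^L,\theta^L])$. A quasi-Hamiltonian $G$-space $(M,\omega,\Phi)$ has an invariant 2-form and an equivariant map $\Phi:M\to G$ such that $\ker\omega\cap\ker d\Phi=0$ and
\begin{equation}\label{eq:moment}
d\omega=-\Phi^*\eta,\qquad \iota(\xi_M)\omega=\tfrac12B(\Phi^*(\theta^L+\theta^R),\xi).
\end{equation}
Here $\xi_M(m)=\frac d{ds}\big|_0e^{s\xi}m$. A \emph{pre-quantization} is an isomorphism class of relative gerbes with connection for $\Phi$ with curvature $(\omega,\eta)$~\cite{Sh}. We use the sign of $\eta$ from~\cite{AMM}.

For maps $f,g$ from a manifold to $G$, put $\varrho(f,g)=\frac12B(f^*\theta^L,g^*\theta^R)$. Then $(fg)^*\eta=f^*\eta+g^*\eta-d\varrho(f,g)$. As observed by \v Severa~\cite{Se}, the rule
\begin{equation}\label{eq:severa}
(f,\omega)(g,\omega')=(fg,\ \omega+\omega'+\varrho(f,g))
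\end{equation}
defines a group, in which the pairs $(1,\omega)$ are central. We identify $f$ with $(f,0)$. The standard examples are words in this group:
\begin{itemize}
\item the pair $(\Phi,\omega)$ of a fusion product is the product of the pairs of its factors;
\item the pair of the conjugacy class of $x$ pulls back, under $g\mapsto gxg^{-1}$, to the word $gxg^{-1}$;
\item the pair of the double $D=G\times G$ is the commutator $[a,b]$ of the two projections.
\end{itemize}
With $\alpha=a^*\theta^L$ and $\beta=b^*\theta^L$, the last statement reads
\begin{equation}\label{eq:double}
2\omega_D=B(\alpha,\Ad_b\beta)+B(\Ad_a\alpha,\beta)-B(\Ad_b^{-1}\alpha+\beta,\ \alpha+\Ad_a^{-1}\beta).
\end{equation}
In particular $\omega_D$ vanishes on the \emph{axes} $G\times1$ and $1\times G$.

Consider the fusion product $\widetilde M=\cC_1\times\dots\times\cC_r\times D^h$. It is pre-quantizable if and only if $\cC_j$ is the class of $e^{\mu_j/k}$ with $\mu_j\in P_k$, for every $j$~\cite{Sh,Kr1}. This is also necessary for any quotient of $\widetilde M$, so we assume it from now on.

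Let $\Gamma$ be any group of tuples of central elements
\[
\gamma=(c_1,\dots,c_r;\sa_1,\sbb_1,\dots,\sa_h,\sbb_h),\qquad c_j\cdot\mu_j=\mu_j,\quad c_1\cdots c_r=1 .
\]
It acts freely on $\widetilde M$ by translation, and $M=\widetilde M/\Gamma$ is a quasi-Hamiltonian $G$-space. Let $\Gamma_k\subset\Gamma$ be the subgroup of tuples with all entries in $Z_k$.

\begin{exmp}\label{ex:moduli}
Let $Z\subset Z(G)$, and let $\Gamma$ consist of all such tuples with entries in $Z$. Then $M/\!/G=\Phi^{-1}(1)/G$ is a component of the moduli space of flat $G/Z$-bundles with boundary holonomies in the images of the $\cC_j$. Every component arises from some choice of the lifts $\cC_j$. For a closed surface, take $r=1$ and $\cC_1$ central.
\end{exmp}

\section{Twisted Loops}
All paths and families of paths are piecewise smooth. A \emph{$\gamma$-twisted loop} is a path with $p(1)=\gamma p(0)$. The transgression of a form $\alpha$ to a family of paths is $\tau\alpha=\int_0^1\alpha(\,\cdot\,,\dot p)\,ds$. It commutes with $d$ for invariant forms on twisted loops, and also for paths with fixed endpoints.

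For $\nu\in P^\vee$, let $\cL_\nu$ be a copy of the space of $e^\nu$-twisted loops in $G$. We call $\nu$ the \emph{label}. Multiplication by $z^\nu(s)=e^{s\nu}$ identifies $\cL_\nu$ with the loop group. So $\cL_\nu$ is simply connected and $\tau\eta$ is integral on it. Let $\hat\cL_\nu\to\cL_\nu$ be a circle bundle with a connection form $A$ such that $dA=-\tau\eta$, normalized by $A(\ee(f)\hat p)=df+A(\hat p)$. Mark a point $\hat z^\nu$ over $z^\nu$.

By simple connectivity, pointwise multiplication has a unique lift $\hat\cL_\nu\times\hat\cL_{\nu'}\to\hat\cL_{\nu+\nu'}$ with
\begin{equation}\label{eq:A}
A(\hat p\hat q)=A(\hat p)+A(\hat q)+\tau\varrho(p,q),\qquad \hat z^\nu\hat z^{\nu'}=\hat z^{\nu+\nu'} .
\end{equation}
Uniqueness and the associativity of \eqref{eq:severa} make $\coprod_\nu\hat\cL_\nu$ a group. It contains the usual level $k$ extension $\hat\cL_0$ of the loop group (compare~\cite{Mi,TL}). The horizontal lift of the constant loops embeds $G$ in $\hat\cL_0$. Transgressed forms vanish along reparametrizations of a path. Hence reparametrizations lift canonically, compatibly with everything below, and we suppress them.

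\begin{defn}
Consider a family of paths $p$ in a quasi-Hamiltonian space, with $\Phi\circ p\in\cL_\nu$. An \emph{adapted lift} with label $\nu$ is a choice of $\sigma(p)\in\hat\cL_\nu$ over $\Phi\circ p$ such that $\sigma^*A=\tau\omega$.
\end{defn}

On a connected family, two adapted lifts with the same label differ by a constant. By \eqref{eq:A}, a product of adapted lifts is adapted for the fusion product. Also by \eqref{eq:A}, the value of $A$ on the curve $v\mapsto e^{v\xi}\hat pe^{-v\xi}$ is $\frac12\int_0^1B((\theta^L+\theta^R)(\dot p),\xi)\,ds$. Comparing with \eqref{eq:moment}, we see that a lift is adapted along conjugation orbits exactly when it is equivariant. We also obtain
\begin{equation}\label{eq:conj}
g\hat zg^{-1}=\chi_{k\nu}(g)\,\hat z\qquad\text{for $\hat z$ over $z^\nu$ and }\Ad_g\nu=\nu,
\end{equation}
where $\chi_{k\nu}$ is the character with weight $k\nu$.

Adapted lifts on twisted loops can be composed. Cut a $\gamma\gamma'$-twisted loop at $s=\frac12$ into a $\gamma$-twisted loop $p$, constant on $[\frac12,1]$, and a $\gamma'$-twisted loop $p'$, constant on $[0,\frac12]$. Write the original loop as $p*p'$, and put
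\[
(\sigma'\circ\sigma)(p*p')=\sigma'(p')\,\Phi(p(1))^{-1}\,\sigma(p).
\]
This lift is adapted by \eqref{eq:A}. Let $\hat\Gamma$ be the set of pairs $(\gamma,\sigma)$, where $\gamma\in\Gamma$ and $\sigma$ is an adapted lift with label $0$ on all $\gamma$-twisted loops in $\widetilde M$.

\begin{lem}\label{lem:split}
The set $\hat\Gamma$ is a central extension of $\Gamma$ by $U(1)$, and its splittings $\gamma\mapsto\sigma_\gamma$ correspond to the pre-quantizations of $M$. Suppose that $e^\zeta m=\gamma m$ and $\Phi(m)=e^y$, with $\zeta,y\in\ft$, and let $p_m(s)=e^{s\zeta}m$. Write $\sigma_\gamma(p_m)=u\,e^y$ with $u\in U(1)$. Then $e^\zeta$ acts by $u\,\ee(B(y,\zeta))$ on the pre-quantum line of the loop group space of $M$ at $(m,y)$.
\end{lem}
\begin{proof}
Let $\mathcal X$ be the space of pairs $(m,f)$, where $m\in\widetilde M$ and $f$ is a path in $G$ from $1$ to $\Phi(m)$. It is simply connected and carries the closed 2-form $\omega+\int_f\eta$. The quotient $\mathcal X/\Gamma$ is a model for the Hamiltonian loop group space of $M$. By the equivalence theorem~\cite{Sh,Kr2}, pre-quantizations of $M$ correspond to pre-quantum line bundles over $\mathcal X/\Gamma$. These are the lifts of the $\Gamma$-action to the unique pre-quantum line bundle over $\mathcal X$.

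A lift of $\gamma$ is equivalent to its holonomy function on $\gamma$-twisted loops in $\mathcal X$. This may be any $U(1)$-valued function with $d\log\operatorname{hol}=2\pi i\,\tau(\omega+\int_f\eta)$. A twisted loop in $\mathcal X$ is a twisted loop $p$ in $\widetilde M$ together with a contraction of $\Phi\circ p$. Parallel transport along the contraction gives $\hat d\in\hat\cL_0$ over $\Phi\circ p$, with $A(\hat d)=-\tau\int_f\eta$.

Hence $\sigma(p)=\operatorname{hol}\cdot\,\hat d$ is adapted. It does not depend on the contraction, since $\pi_2(G)=0$. Under concatenation holonomies multiply, and $\hat d'\Phi(p(1))^{-1}\hat d$ is again obtained by parallel transport. So $\hat\Gamma$ is the group of all lifts of elements of $\Gamma$. For the loop $p_m$, with the constant path of paths $f(s)=e^{sy}$, the holonomy is $u$. The last claim is therefore Kostant's formula for the lifted action.
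\end{proof}

Let $\cN_c$ be the set of elements $\hat n$, with any label, that lie over a loop $z^{\nu_c}n$ with $n\in N_c$. By \eqref{eq:basic} for $\xi=\xi_*$, the union of the $\cN_c$ is a group. Its part with label $0$ is $U(1)\times T$. A weight $\mu$ defines a character of this part,
\[
\hat\mu(u\tau)=u\,\tau^\mu .
\]
By \eqref{eq:conj}, $\hat ne^y\hat n^{-1}=\ee(-B(w_cy,\nu_c))\,e^{w_cy}$. Therefore \emph{$\hat\mu$ is invariant under conjugation by $\cN_c$ whenever $c\cdot\mu=\mu$.}

\section{The Double}
Let $N=(\nu,\tilde\nu)\in P^\vee\times P^\vee$ and $(\sa,\sbb)=\exp N$. For an $(\sa,\sbb)$-twisted loop $(p,q)$ in $D$, choose lifts $\hat p\in\hat\cL_\nu$ and $\hat q\in\hat\cL_{\tilde\nu}$. By \eqref{eq:A}, their commutator is an adapted lift with label $0$. Put
\[
\sigma_N(p,q)=\ee\big(\tfrac12B(\nu,\tilde\nu)\big)\,[\hat p,\hat q].
\]

\begin{lem}\label{lem:double}
\begin{enumerate}
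\item[(a)] $\sigma_{N'}\circ\sigma_N=\delta(\sbb,\sa')^{-1}\sigma_{N+N'}$.
\item[(b)] Let $\sa,\sbb$ fix $\mu\in P_k$. If $\hat n\in\cN_\sa$ and $\hat n'\in\cN_\sbb$ have labels $\nu$ and $\tilde\nu$, then $\hat\mu([\hat n,\hat n'])=(-1)^{B(\nu,\tilde\nu)}\phi(\sa,\sbb)$. Moreover, $N_\sa\times N_\sbb$ contains a commuting pair.
\item[(c)] Let $\sigma_j,\sigma_j'$ be adapted lifts on twisted loops in two quasi-Hamiltonian spaces, $j=1,2$. Suppose their labels $\nu_j,\nu_j'$ exponentiate into $Z_k$. On the fusion product,
\[
(\sigma_1'\sigma_2')\circ(\sigma_1\sigma_2)=(-1)^{B(\nu_1,\nu_2')}(\sigma_1'\circ\sigma_1)(\sigma_2'\circ\sigma_2).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The form $\omega_D$ pulls back to the constant form $\Omega(N,N')=B(\nu,\tilde\nu')-B(\tilde\nu,\nu')$ on $\ft\times\ft$. On the segment from $0$ to $N$, the commutator $[\hat p,\hat q]$ equals $1$. Its value on any other twisted loop in $\ft\times\ft$ is thus the exponential of an area. Translating the segment by $X$ multiplies the value by $\ee(\Omega(X,N))$. Replacing a segment by a broken line, whose first leg is $X$, multiplies the value by $\ee(\frac12\Omega(X,N))$.

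(a) Evaluate on the broken line through $0,N,N+N'$. Without the scalar prefactors, the two sides have ratio $\ee(\Omega(N,N')-\frac12\Omega(N,N'))$. The prefactors change this to $\ee(-B(\tilde\nu,\nu'))$.

(b) By equivariance, the rules above also hold for the torus $U$, whose Lie algebra we identify with $\ft$ by a conjugation. Put $X=(w_*-1)^{-1}N$ and $(n,n')=\exp X\in U\times U$. Conjugation by $e^{\xi_*}$ multiplies this commuting pair by $(\sa,\sbb)$, so it lies in $N_\sa\times N_\sbb$.

The surface $(s,v)\mapsto e^{s\xi_*}\cdot\exp(vX)$ lies in $\Phi^{-1}(1)$, and $\omega_D$ vanishes on it by \eqref{eq:moment}. It deforms the loop $(z^{\nu_\sa}n,z^{\nu_\sbb}n')$ into the broken line through $X,0,X+N$. Hence, by \eqref{eq:cox},
\[
[\hat n,\hat n']=\ee\big(\tfrac12\Omega(X,N)\big)
=\ee\big(B((w_*-1)^{-1}\nu,\tilde\nu)+\tfrac12B(\nu,\tilde\nu)\big).
\]
This is the claimed value. Since $\hat\mu$ is invariant, multiplying $\hat n$ or $\hat n'$ by an element of $T$ does not change $\hat\mu([\hat n,\hat n'])$.

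(c) The two sides differ by the commutator of $\sigma_2'(p_2')\Phi_2(p_2(1))^{-1}$ and $\Phi_1(p_1(1))^{-1}\sigma_1(p_1)$. The first underlying loop equals $1$ on $[0,\frac12]$, and the second equals $1$ on $[\frac12,1]$. Pairs of this kind form a connected family of paths in the axes of $D$, so their commutator is constant. We evaluate it on the broken line through $(0,-\nu_1)$, $(0,0)$, $(\nu_2',0)$. The rules give $\ee(\pm\frac12B(\nu_1,\nu_2'))$, and $B(\nu_1,\nu_2')\in\Z$.
\end{proof}

\section{Conjugacy Classes}
Let $\mu\in P_k$ and $\xi=\mu/k$, and let $\cC$ be the conjugacy class of $e^\xi$.

\begin{prop}\label{prop:class}
To every $\hat n\in\cN_c$ with $c\cdot\mu=\mu$ one can attach an adapted lift $\sigma_{\hat n}$ on the $c$-twisted loops in $\cC$, with the same label as $\hat n$, such that:
\begin{enumerate}
\item[(a)] $\sigma_{\hat n\hat\tau}=\hat\mu(\hat\tau)\,\sigma_{\hat n}$ for $\hat\tau\in U(1)\times T$;
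\item[(b)] $\sigma_{\hat n'}\circ\sigma_{\hat n}=\sigma_{\hat n'\hat n}$;
\item[(c)] if $n\in L_c$, $w\in W_c$ and $y=w\xi_\fs$, then
$\sigma_{\hat n}(z^{\nu_c}ne^y)=\kappa_c\,\chi(g_w)\,\hat ne^y$.
\end{enumerate}
\end{prop}
\begin{proof}
First we check that adapted lifts exist on the connected space of $c$-twisted loops in $\cC$. The only obstruction is monodromy. Since $\cC$ is simply connected, it suffices to consider families $q*p$, with $p$ fixed and $q$ a based loop. On these, $\hat p\,\Phi(p(0))^{-1}\sigma(q)$ is adapted, where $\hat p$ is any lift of $p$ and $\sigma$ comes from the pre-quantization of $\cC$.

To normalize the lift, we use paths in $D$ from $(1,1)$ to the $c$-pair $(n^{-1},e^\xi)$. They form a connected and simply connected space. A path starting on an axis is regarded as one of them by preceding it with a path in that axis; the choice is immaterial. Let $\Sigma_{\hat n}$ be the adapted lift on this space with
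\[
\Sigma_{\hat n}(n^{-1},e^{s\xi})=n^{-1}\hat n .
\]
This makes sense by \eqref{eq:basic}. We define $\sigma_{\hat n}$ by requiring
\begin{equation}\label{eq:defsigma}
\sigma_{\hat n}(fe^\xi f^{-1})=\Sigma_{\hat n}(f,e^\xi)\,e^\xi
\end{equation}
for all paths $f$ from $1$ to $n^{-1}$. The right side is adapted, because $[f,e^\xi]e^\xi=fe^\xi f^{-1}$ in the group \eqref{eq:severa}.

(a) The claim is clear for $\hat\tau\in U(1)$. Replace $\hat n$ by $\hat ne^{vy}$, with $y\in\ft$. On the curve $e^{-vy}(n^{-1}\hat n)e^{vy}$, we have $A=-B(w_cy,\nu_c)\,dv$. On the family $(e^{-vy}n^{-1},e^{s\xi})$, formula \eqref{eq:double} gives $\tau\omega_D=-B(w_cy,\xi)\,dv$. The difference $A-\tau\omega_D$ is $B(y,\xi)\,dv$, since $\xi-\nu_c=w_c\xi$. So $\Sigma_{\hat ne^y}$ is $\ee(\langle\mu,y\rangle)$ times the adapted continuation of $\Sigma_{\hat n}$. Adapted continuation does not change the lift defined by \eqref{eq:defsigma}.

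(b) Put $a=n^{-1}$. Consider the connected family of triples $(f,f',b)$ of paths from $1$ to $n^{-1}$, $n'^{-1}$ and $e^\xi$, such that $f=a$ on $[\frac12,1]$ and $f'=1$ on $[0,\frac12]$. For every $s$, the identity $[ff',b]=a[f',b]a^{-1}[f,b]$ holds in the group \eqref{eq:severa}. Thus both sides of
\[
\Sigma_{\hat n'\hat n}(ff',b)=a\,\Sigma_{\hat n'}(f',b)\,a^{-1}\,\Sigma_{\hat n}(f,b)
\]
are adapted. Suppose $b$ moves only after $f$ and $f'$ have stopped, and then follows $e^{s\xi}$. Both sides then equal $(n'n)^{-1}\hat n'\hat n$, so they agree on the whole family.

Now let $b$ reach $e^\xi$ before $f$ starts, and multiply by $e^\xi$ on the right. Put $p=fe^\xi f^{-1}$ and $p'=af'e^\xi f'^{-1}a^{-1}$. By equivariance of $\sigma_{\hat n'}$, the identity becomes $\sigma_{\hat n'\hat n}(p*p')=\sigma_{\hat n'}(p')\,p(1)^{-1}\sigma_{\hat n}(p)$.

(c) Consider the paths
\[
q_1(s)=(e^{so},n),\qquad q_2(s)=(n^{-1},e^{so}),
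\]
which end in the orbit $\mathcal O$ of Lemma~\ref{lem:pairs}. The stabilizer in $L$ of $q_2(1)$ lies in $T^{w_c}$. It fixes $q_2$, and by \eqref{eq:conj} it commutes with $n^{-1}\hat n$. Hence there is an $L$-equivariant adapted lift $\Sigma$, on the connected family of all paths from $(1,1)$ to $\mathcal O$, with $\Sigma(q_2)=n^{-1}\hat n$.

The Dehn twists $\mathsf T_1(a,b)=(a,ba)$ and $\mathsf T_2(a,b)=(ab^{-1},b)$ preserve commutators in any group. So they preserve $\Phi$, $\omega_D$ and $\mathcal O$, and each $\Sigma\circ\mathsf T_i$ is a constant multiple of $\Sigma$. The homotopies
\[
(e^{so},\,ne^{vso}),\qquad (n^{-1}e^{-vso},\,e^{so}),\qquad 0\le v\le1,
\]
join $q_i$ to $\mathsf T_iq_i$ through paths ending in $\mathcal O$, and $\Phi$ does not depend on $v$. For both of them, \eqref{eq:double} gives $\omega_D(\partial_v,\partial_s)=-sB(o,o)$. Thus both constants equal $\ee(-\frac12B(o,o))$.

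The composite $\mathsf T_1\mathsf T_2\mathsf T_1(a,b)=(b^{-1},bab^{-1})$ takes $q_1$ to $nq_2n^{-1}$, and $\Sigma(nq_2n^{-1})=\hat nn^{-1}$. We conclude that
\[
\Sigma(q_1)=\kappa_c\,\hat nn^{-1}.
\]

For families of paths in $L\times L$, multiplying the second entry by paths in $\exp\fs$ changes neither $\Phi$ nor $\omega_D$. This operation takes $q_2$ to $(n^{-1},e^{s\xi})$, and so takes $\Sigma$ to $\Sigma_{\hat n}$. Choose an element of $L$ that conjugates $q_2(1)$ to $q_1(1)$. It conjugates $e^\xi$ to $x=ne^{\xi_\fs}$. Applying it to \eqref{eq:defsigma} gives
\[
\sigma_{\hat n}(e^{so}xe^{-so})=\Sigma(q_1)\,x=\kappa_c\,\hat ne^{\xi_\fs}.
\]
This is (c) for $w=1$. For general $w$, conjugate by $g_w$ and use \eqref{eq:conj}.
\end{proof}

\section{The Pre-quantization Criterion}
Let $\gamma\in\Gamma$. Choose logarithms $\nu_j\in P^\vee$ of the $c_j$ with $\sum\nu_j=0$, and logarithms $N_i$ of the pairs $(\sa_i,\sbb_i)$. Choose $\hat n_j\in\cN_{c_j}$ with label $\nu_j$ and with $n_j\in L_{c_j}$. Define an element of $\hat\Gamma$ by
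\[
\sigma^0_\gamma=\hat\mu_0(\hat n_1\cdots\hat n_r)^{-1}\;
\sigma_{\hat n_1}\cdots\sigma_{\hat n_r}\,\sigma_{N_1}\cdots\sigma_{N_h}.
\]
By Proposition~\ref{prop:class}(a) and Lemma~\ref{lem:char}, it depends only on the logarithms.

\begin{lem}\label{lem:value}
Suppose that all entries of $\gamma$ fix $\lambda\in P_k$. Let $m\in\widetilde M$ have entries $n_je^{y_j}\in\cC_j$, where $y_j=w_j(\mu_j/k)_\fs$ and $w_j\in W_{c_j}$, followed by entries in $N_{\sa_i}\times N_{\sbb_i}$. Let $p_m(s)=e^{s\zeta_\lambda}m$. Then
\[
\hat\lambda(\sigma_\gamma^0(p_m))=\prod_i\phi(\sa_i,\sbb_i)\ \prod_j\kappa_{c_j}\,\chi(g_{w_j})\,\ee(\langle\lambda,y_j\rangle).
\]
In particular, for $\gamma\in\Gamma_k$ the lift $\sigma_\gamma^0$ does not depend on the logarithms.
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:class}(c) and Lemma~\ref{lem:double}(b). Since $\hat\lambda$ is invariant under the $\hat n_j$, we have $\hat\lambda(\prod\hat n_je^{y_j})=\hat\lambda(\prod\hat n_j)\prod\ee(\langle\lambda,y_j\rangle)$. By Lemma~\ref{lem:char}, $\hat\lambda(\prod\hat n_j)=\hat\mu_0(\prod\hat n_j)$. For the last claim, take $\lambda=\mu_0$.
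\end{proof}

\begin{thm}\label{thm:preq}
The space $M=\widetilde M/\Gamma$ is pre-quantizable if and only if
\begin{equation}\label{eq:criterion}
\prod_{j=1}^r\phi(c_j,c_j')\ \prod_{i=1}^h\frac{\delta(\sa_i,\sbb_i')}{\delta(\sbb_i,\sa_i')}=1
\qquad\text{for all }\gamma,\gamma'\in\Gamma .
\end{equation}
In that case, a pre-quantization determines a function $\psi:\Gamma_k\to U(1)$ by $\sigma_\gamma=\psi(\gamma)\sigma^0_\gamma$. It satisfies
\begin{equation}\label{eq:psi}
\psi(\gamma\gamma')=\psi(\gamma)\,\psi(\gamma')\prod_{i<j}\phi(c_i,c_j').
\end{equation}
Every solution of \eqref{eq:psi} arises from exactly $[\Gamma:\Gamma_k]$ pre-quantizations.
\end{thm}
\begin{proof}
For $\gamma\gamma'$, use the sums of the logarithms chosen for $\gamma$ and $\gamma'$. By Proposition~\ref{prop:class}(a) and Lemma~\ref{lem:char}, we may use the elements $\hat n_j'\hat n_j$ in the definition of $\sigma^0_{\gamma\gamma'}$. We now compare $\sigma^0_{\gamma'}\circ\sigma^0_\gamma$ with $\sigma^0_{\gamma\gamma'}$.

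Composing factor by factor costs the sign $\prod_{i<j}(-1)^{B(\nu_i,\nu_j')}$, by Lemma~\ref{lem:double}(c). The individual factors are composed by Proposition~\ref{prop:class}(b) and Lemma~\ref{lem:double}(a). For the normalizing constants, Lemma~\ref{lem:double}(b) gives
\[
\hat\mu_0\Big(\prod_j\hat n_j'\hat n_j\Big)
=\hat\mu_0\Big(\prod_j\hat n_j'\Big)\,\hat\mu_0\Big(\prod_j\hat n_j\Big)\prod_{i<j}(-1)^{B(\nu_i,\nu_j')}\phi(c_i,c_j').
\]
The two products of signs cancel, and we obtain
\[
\sigma^0_{\gamma'}\circ\sigma^0_\gamma=\prod_{i<j}\phi(c_i,c_j')\,\prod_i\delta(\sbb_i,\sa_i')^{-1}\ \sigma^0_{\gamma\gamma'} .
\]
Since $\prod c_j=1$, we have $\prod_{i\ne j}\phi(c_i,c_j')=\prod_j\phi(c_j,c_j')$. So the left side of \eqref{eq:criterion} is the commutator pairing of $\hat\Gamma$. A central extension of a finite abelian group by $U(1)$ splits if and only if it is abelian. The criterion now follows from Lemma~\ref{lem:split}.

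On $\Gamma_k$ the factors $\delta$ are trivial, so the splittings over $\Gamma_k$ are given by \eqref{eq:psi}. Each of them has $[\Gamma:\Gamma_k]$ extensions to $\Gamma$.
\end{proof}

\begin{cor}\label{cor:moduli}
In Example~\ref{ex:moduli}, let $Z_j\subset Z$ be the stabilizer of $\mu_j$. Then $M$ is pre-quantizable if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] If $h\ge1$, then $B$ is integer valued on $\ft\cap\exp^{-1}(Z)$.
\item[(ii)] $\prod_j\phi(c_j,c_j')=1$ whenever $c_j,c_j'\in Z_j$ and $\prod c_j=\prod c_j'=1$.
\end{enumerate}
If $Z_k$ is cyclic, then (ii) fails exactly when $\phi\ne1$ and at least three of the $Z_j$ contain the Sylow $2$-subgroup of $Z_k$.
\end{cor}
\begin{proof}
Only the last statement needs proof. If $Z_k$ is cyclic and $\phi\neq1$, then $\phi(c,c')=-1$ exactly when $c$ and $c'$ are both non-squares in $Z_k$. A subgroup contains a non-square if and only if it contains the Sylow $2$-subgroup. If at most two $Z_j$ do, then the non-squares in a tuple occur in both of these places or in neither, and (ii) holds. If three do, let $c$ generate the Sylow subgroup and use the tuples $(c,c^{-1},1)$ and $(1,c,c^{-1})$.
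\end{proof}

\chapter{Quantization of the Moduli Spaces}

\section{Review of the Fixed Point Formula}
A compact pre-quantized quasi-Hamiltonian space $M$ has a quantization $\cQ(M)$ in the level $k$ fusion ring~\cite{AMW1,Me1}. It is determined by its values at the points $t_\lambda$. The $\mathrm{Spin}_c$ index of the symplectic quotient, desingularized if necessary, is
\begin{equation}\label{eq:QR}
\cQ(M/\!/G)=\sum_{\lambda\in P_k}S_{0\lambda}^2\,\cQ(M)(t_\lambda).
\end{equation}
Fix $\lambda$, and put $\zeta=\zeta_\lambda$ and $t=t_\lambda$. By~\cite[Theorem 4.3]{AMW1}, $\cQ(M)(t)$ is a sum of Atiyah--Segal--Singer integrals over the components $F$ of $M^t$. Each $F$ is symplectic, and $\Phi(F)\subset T$. The integral involves a line bundle $\cL_F$, and a phase that is defined in a symplectic cross-section~\cite[Section 4.4]{AMW1}. We state the formula in terms of the cross-section, and only for the case that we need.

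Let $m\in F$ and $g=\Phi(m)$. Write $g=e^y$, with $y$ in a $W$-translate of $\Alc$. In the next formula, the products run over the roots that are positive on this translate. Let $\vartheta=\Phi^*\theta^R$, and let $\fg_g$ be the centralizer of $g$. The tangent space to the cross-section at $m$ is the symplectic vector space $Y=\vartheta^{-1}(\fg_g)$. Give it a $t$-invariant compatible complex structure. Let $u_F$ be the eigenvalue of $t$ on the pre-quantum line at $(m,y)$.

If the eigenbundles of $t$ in $TM|_F$ have trivial real characteristic classes, then the contribution of $F$ is $n_F\int_Fe^{c_1(\cL_F)/2}$, where
\begin{equation}\label{eq:AMW}
n_F=\frac{u_F}{\det_{\mathbb C}(1-t^{-1}\,|\,Y/T_mF)}\cdot
\frac{\prod_{\alpha(y)=0}(1-t^{-\alpha})\prod_{\alpha(y)=1}(1-t^{\alpha})}{\prod_\alpha(1-t^{-\alpha})}.
\end{equation}
The first factor is the usual holomorphic Lefschetz term. The second collects the orbit directions $\fg/\fg_g$ together with the shift by $\rho-\rho_\sigma$ of~\cite{AMW1}.

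For $c_1(\cL_F)$ we use~\cite[Section 3.2]{Me2}. It is the image of a class of level $2\ell$ in $H^3(\Phi,\mathbb R)$, under the map that restricts the 2-form component to $F$. Hence it differs from $\frac{2\ell}k[\omega|_F]$ by the restriction of a class in $H^2(M,\mathbb R)$.

\section{The Fixed Point Data}
We return to $M=\widetilde M/\Gamma$. Let $\Gamma_\lambda\subset\Gamma_k$ consist of the tuples all of whose entries fix $\lambda$. The pre-image of $M^t$ in $\widetilde M$ is the disjoint union, over $\gamma\in\Gamma_\lambda$, of the sets
\begin{equation}\label{eq:fixed}
\prod_j(\cC_j\cap N_{c_j})\times\prod_i(N_{\sa_i}\times N_{\sbb_i}).
\end{equation}
We sum over the components $F$ of these sets and divide by $|\Gamma|$.

Each $F$ is homogeneous under a torus, which acts by conjugation on the factors $\cC_j$ and by translation on the factors $G$. The eigenbundles of $t$ are homogeneous, hence flat. The restriction $H^2(\widetilde M,\mathbb R)\to H^2(F,\mathbb R)$ is zero, because the orbit maps $T\to\cC_j$ factor through $G$. So the contribution of $F$ is $n_F\vol(F)$, where $\vol(F)$ is the symplectic volume for $\frac\ell k\omega$.

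For $x\in N_c$ with $c\cdot\lambda=\lambda$, the operators $\Ad_t$ and $\Ad_x$ commute. Let $(\ee(u),\ee(v))$ run over their joint eigenvalues on $\fg^{\mathbb C}$, with multiplicity. Write $\{v\}$ for the fractional part. Put $\saw u=\{u\}-\frac12$ for $u\notin\Z$, and $\saw u=0$ for $u\in\Z$. Using principal branches, define
\[
\Delta(x)=\prod_{u\notin\Z}(1-\ee(-u))^{-\{-v\}} .
\]
The argument of $1-\ee(-u)$ is $-\pi\saw u$, and the joint eigenvalues occur in conjugate pairs. Therefore
\begin{equation}\label{eq:Delta}
\Delta(x)=\ee\Big(-\tfrac12\sum\saw u\saw v\Big)\prod_{u,v\notin\Z}|1-\ee(u)|^{-1/2}.
\end{equation}
We will also use the following identity, where the sum is over all roots:
\begin{equation}\label{eq:killing}
\tfrac12\sum_\alpha\saw{\alpha(\xi)}\,\alpha(y)=\langle h^\vee\xi-\rho,\,y\rangle
\qquad(\xi\in\operatorname{int}\Alc,\ y\in\ft).
\end{equation}
Finally, put $d_c=\det(1-w_c\,|\,\fs^\perp)$.

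\begin{prop}\label{prop:local}
Let $F$ be a component of \eqref{eq:fixed}. Choose $m\in F$ whose two entries in each copy of $D$ commute, and let $x_j$ be its entry in $\cC_j$. Then
\[
\vol(F)=\vol(T)^{2h}\prod_j\vol(T_{L_{c_j}})\,d_{c_j}^{-1/2},\qquad
n_F=\hat\lambda(\sigma_\gamma(p_m))\,|J(t)|^{-2h}\prod_j\Delta(x_j).
\]
\end{prop}

The first formula is an instance of the multiplicativity of Liouville volumes~\cite{AMW3}. The dimension count behind the second is a finite-dimensional form of the signature formula for unitary local systems~\cite{APS}. We prove both together.

\begin{proof}
Consider the bilinear form
\[
E(X,X')=\omega(X,X')+\tfrac12B(\vartheta X,\vartheta X')
\]
on the tangent space. For a fusion product, $E=E_1+E_2+B(\vartheta_1X,\Ad_{\Phi_1}\vartheta_2X')$. Thus $E$ is block triangular, and its diagonal blocks are the forms of the factors.

Let $V_u$ be the $\ee(u)$-eigenspace of $t$ in the complexified tangent space, and $\fg_u$ the corresponding eigenspace in $\fg^{\mathbb C}$. On $V_u$, the sesquilinear form $E(X,\overline{X'})$ is non-degenerate, and its Hermitian part is positive semi-definite. The eigenvalues of its matrix thus have arguments in $[-\frac\pi2,\frac\pi2]$. Define
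\[
I_u=\tfrac12\dim V_u+\tfrac1\pi\,(\text{sum of these arguments}).
\]
This number is continuous in the form. It does not depend on the basis, because a change of basis multiplies the determinant by a positive number. It is additive over the blocks of a triangular form.

\emph{A conjugacy class.} On generating vectors at $x$, we have $E(\xi,\xi')=B((1-\Ad_x^{-1})\xi,\xi')$. An eigenvalue $\ee(v)\ne1$ of $\Ad_x$ on $\fg_u$ therefore contributes $\{-v\}$ to $I_u$. For $u=0$ and $x\in N_c$, the determinant of $E$ is $d_c$ in the coordinate $\xi\in\fs^\perp$. In the Riemannian coordinate $(1-w_c)\xi$ on $T_Lx$, it is $d_c^{-1}$.

\emph{The cross-section.} By \eqref{eq:moment}, $T_mM$ is the $E$-orthogonal sum of $Y$ and $\{\xi_M:\xi\perp\fg_g\}$. On the second summand, $E$ is the form of the conjugacy class of $g$. On $Y$, put $KX=(\vartheta X)_M$. Then $K^2=0$ and $E=\omega((1+\frac12K)\,\cdot\,,\cdot)$. So $E$ deforms linearly to $\omega$ with constant determinant. It follows that $Y$ contributes $\dim Y_u^{1,0}$ to $I_u$. It also follows that $\det E=\det\omega$ on $T_mF\subset Y$.

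\emph{The double.} At a commuting pair the moment map is $1$, so we may replace $E$ by $\omega_D$ as in the last paragraph. Take a joint eigenline of $\Ad_a$ and $\Ad_b$ in $\fg_u$, with eigenvalues $\mathsf x$ and $\mathsf y$. By \eqref{eq:double}, the corresponding block of $\omega_D$ is
\[
\frac12\begin{pmatrix}\mathsf y-\bar{\mathsf y}&\mathsf z\\-\bar{\mathsf z}&\bar{\mathsf x}-\mathsf x\end{pmatrix},
\qquad \mathsf z=1+\mathsf x+\bar{\mathsf y}-\mathsf x\bar{\mathsf y}.
\]
It is skew-Hermitian of determinant $1$, so its eigenvalues have opposite arguments. Thus the double contributes $\dim\fg_u$ to $I_u$. For $u=0$ its determinant is $1$. This holds at every point of $F$, because $\Ad_a$ and $\Ad_b$ always commute on $\ft$.

Multiplying the determinants for $u=0$ gives the volume. Comparing the two computations of $I_u$ for $u\ne0$ gives
\[
{\det}_{\mathbb C}(1-t^{-1}\,|\,Y/T_mF)^{-1}=|J(t)|^{-2h}\,\Delta(g)^{-1}\prod_j\Delta(x_j).
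\]

Now multiply $\Delta(g)^{-1}$ by the second factor of \eqref{eq:AMW}. A positive root $\alpha$ contributes $\ee(\alpha(y)\saw{\alpha(\zeta)})$, including when $\alpha(y)$ is $0$ or $1$. By \eqref{eq:killing}, the product is $\ee(\langle h^\vee\zeta-\rho,y\rangle)$. By Lemma~\ref{lem:split}, $u_F$ is the scalar part of $\sigma_\gamma(p_m)$ times $\ee(\langle k\zeta,y\rangle)$. Since $(k+h^\vee)\zeta-\rho=\lambda$, these factors combine to $\hat\lambda(\sigma_\gamma(p_m))$.
\end{proof}

\begin{lem}\label{lem:Delta}
Let $c\cdot\lambda=\lambda$, $n\in L_c\cap N_c$ and $y\in\fs$.
\begin{enumerate}
\item[(a)] If $w\in W_c$ and $y\in w(\operatorname{int}\Alc_c)$, then
\[
\Delta(ne^y)=\frac{d_c^{1/2}}{|J(t)|}\,i^{-|R_c^+|}\sgn(w)\,
\ee\big(\langle w\rho,\zeta_\fs\rangle-\langle h^\vee\zeta-\rho,y\rangle\big).
\]
\item[(b)] For arbitrary $y$, the number $\Delta(ne^y)$ is the sum of its limits from the alcoves of $\fs$ whose closures contain $y$.
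\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:pairs}, the pair $(t,ne^y)$ is conjugate under $L$ to the pair $(n^{-1}e^{\zeta_\fs},e^{o+y})$. Thus the centralizer of $ne^y$ is a Cartan subalgebra, on which $t$ acts as $w_c^{-1}$. So the modulus in \eqref{eq:Delta} is $d_c^{1/2}/|J(t)|$.

Regard $f=\frac12\sum\saw u\saw v$ as a function of $(\zeta_\fs,y)\in\operatorname{int}\Alc_c\times w(\operatorname{int}\Alc_c)$. On the weight space of $\fs$ with weight $\beta$, we have $(u,v)=(u_0+\beta(\zeta_\fs),\,v_0+\beta(y))$, where $(u_0,v_0)$ belongs to the pair $(e^o,n)$. If $\beta\ne0$, neither coordinate is an integer, since both elements are regular. Hence $f$ is smooth. Applying \eqref{eq:killing} to each of the two conjugate pairs gives
\[
\nabla_yf=(h^\vee\zeta-\rho)_\fs,\qquad \nabla_{\zeta_\fs}f=h^\vee y-w\rho_\fs .
\]

It remains to find the limit of $f$ at $(0,0)$. The limit of $\saw u$ is $\saw{u_0}$ if $u_0\notin\Z$, and $-\frac12\operatorname{sign}\beta(\zeta_\fs)$ otherwise. The same holds for $\saw v$, with $y$ in place of $\zeta_\fs$.

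On each weight space, the multiset of pairs $(u_0,v_0)$ is invariant under $(u_0,v_0)\mapsto(-v_0,u_0)$, by Lemma~\ref{lem:pairs}(a). This symmetry cancels the terms where neither coordinate is an integer. Its square cancels the terms where exactly one is. The remaining terms give
\[
\tfrac18\sum_\beta\operatorname{sign}\beta(\zeta_\fs)\,\operatorname{sign}\beta(y),
\]
summed over the roots of $\fz$. So $\ee(-f)$ tends to $i^{-|R_c^+|}\sgn(w)$. Integrating the gradients gives (a).

(b) Put $x=ne^y$. The automorphism $\Ad_t$ of the centralizer $\fg_x$ has fixed algebra $\fs$. A direction $y'\in\fs$ points into an alcove if and only if it is regular in $\fg_x$. It then defines a $t$-stable Borel subalgebra of $\fg_x^{\mathbb C}$, with nilradical $\mathfrak n$. By the definition of $\Delta$, the limit from this alcove is $\Delta(x)\det(1-t^{-1}\,|\,\mathfrak n)^{-1}$.

Every $t$-stable Borel subalgebra arises from exactly one alcove, because the sum of its positive coroots is $t$-fixed and so lies in $\fs$. These subalgebras are the fixed points of $t$ on the flag variety of $\fg_x$. By the holomorphic Lefschetz formula for the structure sheaf, the numbers $\det(1-t^{-1}\,|\,\mathfrak n)^{-1}$ add up to $1$.
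\end{proof}

\section{The Verlinde Formula}
\begin{thm}\label{thm:main}
Let $M=(\cC_1\times\dots\times\cC_r\times G^{2h})/\Gamma$ be pre-quantized at level $k$, and let $\psi$ be the function of Theorem~\ref{thm:preq}. For every $\lambda\in P_k$,
\[
\cQ(M)(t_\lambda)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma_\lambda}\psi(\gamma)
\prod_{i=1}^h\frac{\phi(\sa_i,\sbb_i)}{S_{0\lambda}^2}\ \prod_{j=1}^r\frac{\overline{S^{c_j}_{\mu_j\lambda}}}{S_{0\lambda}} .
\]
Consequently,
\[
\cQ(M/\!/G)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma_k}\psi(\gamma)\prod_{i=1}^h\phi(\sa_i,\sbb_i)
\sum_{\lambda:\ \gamma\in\Gamma_\lambda}S_{0\lambda}^{\,2-2h-r}\prod_{j=1}^r\overline{S^{c_j}_{\mu_j\lambda}} .
\]
\end{thm}
\begin{proof}
Fix $\gamma\in\Gamma_\lambda$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:value}, the total contribution of \eqref{eq:fixed} is $\psi(\gamma)$ times a product over the factors of $\widetilde M$. A double contributes
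\[
\phi(\sa_i,\sbb_i)\vol(T)^2|J(t)|^{-2}=\phi(\sa_i,\sbb_i)\,S_{0\lambda}^{-2}.
\]

Now consider a conjugacy class $\cC$, with weight $\mu$ and central element $c$. By Lemma~\ref{lem:pairs}, the components of $\cC\cap N_c$ correspond to the points of $W_c\,\mu_\fs/k$ modulo $Q^\vee_\fs$. By Lemma~\ref{lem:Delta}(b), each component contributes a sum over the adjacent alcoves. By Lemma~\ref{lem:pairs}(b), the pairs consisting of a component and an adjacent alcove are indexed by $w\in W_c$. The pair for $w$ is represented by $y=w\mu_\fs/k$ and the alcove $w\Alc_c$.

By Lemma~\ref{lem:value} and Lemma~\ref{lem:Delta}(a), this pair contributes
\[
\frac{\vol(T_L)}{|J(t)|}\,\kappa_c\,i^{-|R_c^+|}\,\chi(g_w)\sgn(w)\,
\ee\big(\langle w\rho,\zeta_\fs\rangle+\langle\lambda+\rho-h^\vee\zeta,\,y\rangle\big).
\]
Here $\lambda+\rho-h^\vee\zeta=k\zeta$, so the exponent equals $\langle w(\mu+\rho)_\fs,\zeta_\fs\rangle$. Also $\vol(T)=\vol(T_L)\vol(\fs/Q^\vee_\fs)$. The sum over $W_c$ is therefore $\overline{S^c_{\mu\lambda}}/S_{0\lambda}$. This proves the first formula, and \eqref{eq:QR} gives the second.
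\end{proof}

\begin{rem}
A cyclic group $\Gamma$ always satisfies \eqref{eq:criterion}. The indices for its various pre-quantizations are the multiplicities of a virtual representation, whose character is given by the individual summands in Theorem~\ref{thm:main}. So the theorem gives the trace of every $\gamma$, even at levels where the full group of Example~\ref{ex:moduli} lifts only projectively.
\end{rem}

\begin{rem}
Suppose $G$ is a product of simple groups, with one level for each factor. Then $\widetilde M$, the lifts $\sigma^0_\gamma$ and the fixed point data are products over the factors, and~\cite{AMW1} applies to such $G$. Hence Theorems~\ref{thm:preq} and~\ref{thm:main} hold with $\phi$, $\delta$ and $S^c$ replaced by the corresponding products. This covers every compact, connected, semisimple structure group.
\end{rem}

\section{Examples}
\begin{exmp}
Let $G=SU(2)$ and $Z=Z(G)$. Corollary~\ref{cor:moduli} requires $k$ to be even if $h\ge1$. It requires $4\mid k$ if at least three of the $\mu_j$ equal $k/2$. The only entry of $\overline{S^{-1}}$, the conjugate matrix for $c=-1$, is $\ee(3k/16)$.

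Suppose that $4\mid k$, $h=0$ and all $\mu_j=k/2$. A tuple with $l$ non-trivial entries contributes
\[
|\Gamma|^{-1}\psi(\gamma)\,(-1)^{\frac k4(r-l/2)}\,(k/2+1)^{l/2}
\]
to $\cQ(M)(t_{k/2})$. These are the results of~\cite{KM}.
\end{exmp}

\begin{exmp}
Let $G=SU(n)$ and $Z=Z(G)$, and suppose that $n\mid k$. Let all $\cC_j$ be the class fixed by the whole centre. Then $M$ is pre-quantizable unless $n$ is even, $k/n$ is odd and $r\ge3$.
\end{exmp}

\begin{exmp}
This example shows the role of \eqref{eq:psi}. Let $G=SU(4)$, $k=4$ and $h=0$. Take $(\mu_1,\mu_2,\mu_3)=(\rho,\rho,2\varpi_2)$, where $\varpi_2$ is the second fundamental weight. Let $c$ generate the centre, and let $\Gamma$ be generated by $\gamma=(c,c,c^2)$.

We have $\kappa_c=\ee(-\frac18)$ and $\kappa_{c^2}=-1$. The inner sums in Theorem~\ref{thm:main} for $1,\gamma,\gamma^2,\gamma^3$ are $2,\,2i,\,2,\,2i$. With $\psi=1$ their average would be $1+i$. But \eqref{eq:psi} forces $\psi$ to take the values $1,\,z,\,-z^2,\,-z^3$, with $z^4=1$. The index is then $2$ for $z=-i$, and $0$ for the other three pre-quantizations.
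\end{exmp}

\begin{thebibliography}{99}
\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.
\bibitem{AMW1} A.~Alekseev, E.~Meinrenken and C.~Woodward, \emph{The Verlinde formulas as fixed point formulas}, J. Symplectic Geom. \textbf{1} (2001), 1--46. Numbering as in \emph{A fixed point formula for loop group actions}, arXiv:math/0005046.
\bibitem{AMW2} A.~Alekseev, E.~Meinrenken and C.~Woodward, \emph{Formulas of Verlinde type for non-simply connected groups}, arXiv:math/0005047.
\bibitem{AMW3} A.~Alekseev, E.~Meinrenken and C.~Woodward, \emph{Duistermaat--Heckman measures and moduli spaces of flat bundles over surfaces}, Geom. Funct. Anal. \textbf{12} (2002), 1--31.
\bibitem{APS} M.~Atiyah, V.~Patodi and I.~Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 405--432.
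\bibitem{Be} A.~Beauville, \emph{The Verlinde formula for $PGL_p$}, in: The Mathematical Beauty of Physics, World Scientific, 1997.
\bibitem{BFM} A.~Borel, R.~Friedman and J.~Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002).
\bibitem{FSS} J.~Fuchs, A.~N.~Schellekens and C.~Schweigert, \emph{From Dynkin diagram symmetries to fixed point structures}, Comm. Math. Phys. \textbf{180} (1996), 39--97.
\bibitem{FS} J.~Fuchs and C.~Schweigert, \emph{The action of outer automorphisms on bundles of chiral blocks}, Comm. Math. Phys. \textbf{206} (1999), 691--736.
\bibitem{Ko} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.
\bibitem{Kr1} D.~Krepski, \emph{Pre-quantization of the moduli space of flat $G$-bundles over a surface}, J. Geom. Phys. \textbf{58} (2008), arXiv:0708.1269.
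\bibitem{Kr2} D.~Krepski, \emph{Pre-quantization of the moduli space of flat $G$-bundles}, Ph.D. thesis, arXiv:1004.2286.
\bibitem{Kr3} D.~Krepski, \emph{Prequantization of the moduli space of flat $PU(p)$-bundles with prescribed boundary holonomies}, SIGMA \textbf{10} (2014).
\bibitem{KM} D.~Krepski and E.~Meinrenken, \emph{On the Verlinde formulas for $SO(3)$-bundles}, arXiv:1106.4854.
\bibitem{Me1} E.~Meinrenken, \emph{Twisted $K$-homology and group-valued moment maps}, Int. Math. Res. Not. (2012).
\bibitem{Me2} E.~Meinrenken, \emph{Verlinde formulas for nonsimply connected groups}, arXiv:1706.04045.
\bibitem{Mi} J.~Mickelsson, \emph{Kac--Moody groups, topology of the Dirac determinant bundle, and fermionization}, Comm. Math. Phys. \textbf{110} (1987), 173--183.
\bibitem{Pa} T.~Pantev, \emph{Comparison of generalized theta functions}, Duke Math. J. \textbf{76} (1994), 509--539.
\bibitem{Sc} C.~Schweigert, \emph{On moduli spaces of flat connections with non-simply connected structure group}, Nuclear Phys. B \textbf{492} (1997), 743--755.
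\bibitem{Se} P.~\v Severa, \emph{Moduli spaces of flat connections and Morita equivalence of quantum tori}, Doc. Math. \textbf{17} (2012), 607--625.
\bibitem{Sh} Z.~Shahbazi, \emph{Differential geometry of relative gerbes}, Ph.D. thesis, 2004, arXiv:math/0505237.
\bibitem{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).
\bibitem{TL} V.~Toledano Laredo, \emph{Positive energy representations of the loop groups of non-simply connected Lie groups}, Comm. Math. Phys. \textbf{207} (1999), 307--339.
\end{thebibliography}
\end{document}
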